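\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\setlist[enumerate]{label=\textup{(\arabic*)},noitemsep,topsep=1mm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cgA}{\mathcal{A}}
\DeclareMathOperator{\bx}{box}
\let\leq\leqslant
\let\geq\geqslant

\title{Boxicity and clique cutsets: graphs with no $K_5$ minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The largest boxicity of a graph with no $K_t$ minor is known to be $2$ when $t=3$ and $3$ when $t=4$.
We settle the next case: every graph with no $K_5$ minor is the intersection graph of axis-parallel boxes in $\RR^4$, and $\RR^3$ does not always suffice.
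The upper bound holds more generally for every subgraph of a linklessly embeddable graph that is built from apex graphs by gluing along cliques.
Its proof combines Schnyder's three orders with a scheme for keeping empty space next to every small clique.
The lower bound rests on a Ramsey argument for trees, and the example it produces is very large.
\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple.
We take for granted the standard material on planar graphs, minors and tree-decompositions, as presented in \cite{Die}.

A \emph{box} in $\RR^d$ is a product of $d$ closed bounded intervals of positive length.
A \emph{representation} of a graph $G$ in $\RR^d$ assigns a box $B(v)=I_1(v)\times\cdots\times I_d(v)$ to each vertex $v$, so that two distinct vertices are adjacent exactly when their boxes intersect.
The \emph{boxicity} $\bx(G)$, introduced by Roberts \cite{Rob69}, is the least $d$ for which $G$ has such a representation.
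Our main result determines how large this parameter can be when $K_5$ is excluded as a minor.

\begin{theorem}
\label{thm:main}
Every graph with no $K_5$ minor has boxicity at most $4$, and some graph with no $K_5$ minor has boxicity exactly $4$.
\end{theorem}

The upper bound is a special case of a broader statement.
A graph is \emph{apex} if deleting some vertex leaves a planar graph.
A graph $G=G_1\cup G_2$ is obtained by \emph{gluing} $G_1$ and $G_2$ if $V(G_1)\cap V(G_2)$ is a clique in both of them; no edges are deleted in this operation.
Let $\cgA$ be the smallest class that contains the apex graphs and is closed under gluing.

\begin{theorem}
\label{thm:apex}
If $G\in\cgA$ has neither $K_6$ nor $K_{3,3,1}$ as a minor, then every subgraph of $G$ has boxicity at most $4$.
In particular, this holds when $G\in\cgA$ is linklessly embeddable.
\end{theorem}

Section~\ref{sec:background} places these theorems among earlier results, and Section~\ref{sec:essentials} collects the tools we need.
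The upper bounds are proved in Section~\ref{sec:upper}.
Section~\ref{sec:lower} contains the construction of a graph that needs four dimensions, and Section~\ref{sec:closing} describes what is left open.

\section{Background and motivation}
\label{sec:background}

Boxicity can increase when an edge is deleted, but it is bounded on every proper minor-closed class.
The classical results concern small classes of this kind.
Scheinerman \cite{Sch84} showed that outerplanar graphs have boxicity at most $2$, and Thomassen \cite{Tho86} proved the following.

\begin{theorem}
\label{thm:planar}
Every planar graph has boxicity at most $3$.
\end{theorem}

Write $b(t)$ for the largest boxicity of a graph with no $K_t$ minor.
Forests give $b(3)=2$.
Graphs with no $K_4$ minor are planar, and Bohra, Chandran and Raju \cite{BCR06} found one with boxicity $3$, so $b(4)=3$.
For general $t$, Esperet and Wiechert \cite{EW18} proved that $b(t)=O(t^2\log t)$.
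As far as we know, the value of $b(5)$ had not been determined.
Theorem~\ref{thm:main} says that $b(5)=4$.

A second line of work compares boxicity with the Colin de Verdi\`ere invariant $\mu$.
The graphs with $\mu\leq 1$, $\mu\leq 2$ and $\mu\leq 3$ are the linear forests, the outerplanar graphs and the planar graphs.
Esperet \cite{Esp16} observed that the results above suggest the inequality $\bx(G)\leq\mu(G)$, and he showed that it fails when $\mu$ is large.
The first undecided case is $\mu=4$.
The graphs with $\mu\leq 4$ are the linklessly embeddable ones \cite{LS98}, and these are the graphs with no minor in the Petersen family, which includes $K_6$ and $K_{3,3,1}$ \cite{RST95}.
Apex graphs are linklessly embeddable, and they have boxicity at most $4$ by Theorem~\ref{thm:planar}, since deleting a vertex lowers boxicity by at most one.
Theorem~\ref{thm:apex} shows that gluing apex graphs along cliques, and then deleting edges, cannot produce a counterexample as long as the glued graph is linklessly embeddable.
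The hypothesis on minors is automatic when all gluings are along cliques of size at most $3$, because $K_6$ and $K_{3,3,1}$ are $4$-connected and not apex.

Several ingredients of our proof have precedents.
Box representations of triangulations were derived from Schnyder woods by Felsner and Francis \cite{FF11} and by Bremner et al.\ \cite{BEF+12}, and the first three coordinates in Lemma~\ref{lem:fill} are a representation of this type.
Placing a new piece in a tiny region beside the clique to which it is attached is the usual way of treating separating triangles in this area; the merge rule of Trotter, Walczak and Wang \cite{TWW18} does the same for linear extensions at a cut vertex.
Chandran and Sivadasan \cite{CS07} used one coordinate to separate the branches of a tree-decomposition when they bounded boxicity in terms of tree-width.
The point here is that a single coordinate can do this job and also take care of an apex vertex, provided that its role is allowed to pass from one axis to another.

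\section{Essentials on minors and triangulations}
\label{sec:essentials}

We use two published theorems.
The first is due to Wagner \cite{Wag37}; see also \cite{Die}.
The graph $V_8$ is an $8$-cycle together with its four long diagonals.

\begin{theorem}
\label{thm:wagner}
Every edge-maximal graph with no $K_5$ minor and at least four vertices can be built from plane triangulations and copies of $V_8$ by repeated gluing along triangles and edges.
\end{theorem}

The graph $V_8$ is apex, and both $K_6$ and $K_{3,3,1}$ have a $K_5$ minor.
Hence the upper bound in Theorem~\ref{thm:main} follows from Theorem~\ref{thm:apex}.

The second theorem is Schnyder's \cite{Sch89}.
The orders in it extend the inclusion orders on the three regions defined by a Schnyder wood, and $p_i(v)$ is the parent of $v$ in the $i$th tree; see also \cite{Fel04}.

\begin{theorem}
\label{thm:schnyder}
Let $P$ be a plane triangulation with at least four vertices and with outer vertices $a_1,a_2,a_3$.
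There are linear orders $<_1,<_2,<_3$ on $V(P)$ with the following properties.
\begin{enumerate}
\item In $<_i$, the vertex $a_i$ is the largest, and the other two outer vertices are the two smallest.
\item For every bounded face $F$ and every vertex $w$, there is an $i$ such that $f\leq_i w$ for all vertices $f$ of $F$.
\item For every inner vertex $v$ and every $i$, some neighbor $p_i(v)$ of $v$ is smaller than $v$ in both orders other than $<_i$.
\end{enumerate}
\end{theorem}

For an inner vertex $v$, let $W_i(v)$ be the set of vertices that are smaller than $v$ in both orders other than $<_i$.

\begin{proposition}
\label{pro:parents}
In the setting of Theorem~\ref{thm:schnyder}, the following hold.
\begin{enumerate}
\item In $<_i$, the vertex $p_i(v)$ is larger than $v$ and larger than every other neighbor of $v$.
\item In $<_i$, the vertex $p_i(v)$ is the smallest element of $W_i(v)$. It is the only neighbor of $v$ in $W_i(v)$.
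\item Any two distinct vertices, not both outer, can be named $v$ and $w$ so that $v$ is inner and $w\in W_i(v)$ for some $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every edge $uv$ lies on a bounded face, so every vertex $w\notin\{u,v\}$ is larger than both $u$ and $v$ in some order.
When $w\in W_i(v)$, that order must be $<_i$.
Taking $w=p_i(v)$ gives (1).
Taking $u=p_i(v)$ gives the first part of (2), and the second part then follows from (1).
For (3), note that $a_i\in W_i(v)$ for every inner vertex $v$.
Of two inner vertices, each is the larger in at least one order, so one of them is the smaller in exactly two.
\end{proof}

A \emph{cone} is a graph obtained from a plane triangulation with at least four vertices and no separating triangle by adding a vertex, the \emph{tip}, adjacent to all the others.
The smallest cone is $K_5$, and any of its vertices can serve as the tip.
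A triangulation with at least five vertices that contains $K_4$ has a separating triangle.
So in any cone other than $K_5$, every $4$-clique consists of the tip and the three vertices of a face.
In every cone, each clique with at most three vertices is contained in a $4$-clique.

A \emph{cone decomposition} of a graph is a tree-decomposition in which
\begin{enumerate}
\item every bag induces a cone;
\item the intersection of two adjacent bags is a clique of size $3$ or $4$;
\item every $4$-clique of the graph is contained in at most two bags.
\end{enumerate}
We will use without comment the fact that, in any tree-decomposition, the bags containing a given clique form a nonempty subtree.

\section{Proof of the upper bound}
\label{sec:upper}

Representations of different components can be placed side by side, so it suffices to prove Theorem~\ref{thm:apex} for connected $G$.
We first enlarge $G$ to a graph with a cone decomposition.
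We then represent the larger graph in $\RR^4$ in such a way that any set of edges can be removed.

\subsection*{Passing to cones}
For a clique $Q$ of $G$, call a component of $G-Q$ \emph{full} if every vertex of $Q$ has a neighbor in it, and let $f_G(Q)$ be the number of full components.
If $|Q|=4$ and $G$ has no $K_{3,3,1}$ minor, then $f_G(Q)\leq 2$, since contracting three full components would produce $K_{3,3,1}$ as a subgraph.

\begin{lemma}
\label{lem:embed}
Let $G\in\cgA$ be connected, with neither $K_6$ nor $K_{3,3,1}$ as a minor.
Then $G$ is a subgraph of a graph that has a cone decomposition in which every $4$-clique $Q$ of $G$ is contained in at most $\max\{1,f_G(Q)\}$ bags.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$.
Note that $\cgA$ is closed under taking induced subgraphs, and that a member of $\cgA$ with no clique cutset is apex.

Suppose first that $G$ has no clique cutset.
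Choose a vertex $y$ such that $P=G-y$ is planar, and embed $P$ in the sphere.
If $\tau$ is a triangle of $P$ and $\tau\cup\{y\}$ is a clique, then $P-\tau$ is connected or empty, so $\tau$ bounds a face.
If $P$ has fewer than four vertices, add isolated vertices inside one face until it has four.
Then add edges to obtain a triangulation $P^*$.
Each triangle $\tau$ as above still bounds a face.

Splitting $P^*$ repeatedly along separating triangles gives a tree-decomposition whose bags induce triangulations with at least four vertices and no separating triangle.
Adjacent bags intersect in a separating triangle of $P^*$.
Every separating triangle is in exactly two bags, and every other triangle is in exactly one.
Join $y$ to all vertices of $P^*$ and add it to every bag.
A $4$-clique now lies in more than one bag only if it consists of $y$ and a separating triangle, and then it lies in two.
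No $4$-clique of $G$ has this form, so we have the required cone decomposition.

Now suppose that $G$ has a clique cutset, and let $S$ be an inclusion-minimal one.
Then $S\neq\emptyset$, and every component of $G-S$ is full.
As $G$ has no $K_6$ minor, $|S|\leq 4$.
Let $D$ be the vertex set of a component of $G-S$, and put $G_1=G[D\cup S]$ and $G_2=G-D$.
By induction, $G_1$ and $G_2$ have supergraphs $C_1$ and $C_2$ with cone decompositions as in the statement.
We may assume that $V(C_1)\cap V(C_2)=S$.

A $4$-clique $Q\neq S$ of $G$ belongs to exactly one of the graphs $G_i$.
Since $S\setminus Q$ is a clique, distinct components of $G_i-Q$ lie in distinct components of $G-Q$.
Therefore $f_{G_i}(Q)\leq f_G(Q)$.
It remains to combine the two decompositions.

If $|S|=4$, then $f_G(S)=2$ and $f_{G_1}(S)=f_{G_2}(S)=1$.
So $S$ lies in exactly one bag of each decomposition.
Making these two bags adjacent gives a cone decomposition of $C_1\cup C_2$.
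In it, $S$ lies in two bags, and every other $4$-clique lies in as many bags as before.

If $|S|\leq 3$, then for $i=1,2$ choose a bag $X_i$ of $C_i$ and a triangle $\tau_i$ with $S\subseteq\tau_i\subseteq X_i$.
Since $S\neq\emptyset$, we have $|\tau_1\cup\tau_2|\leq 5$.
Extend $\tau_1\cup\tau_2$ by new vertices to a set $Y$ of size $5$, turn $Y$ into a clique, and use it as a new bag adjacent to $X_1$ and $X_2$.
No new edge lies inside an old bag, and $Y\cap X_i=\tau_i$.
The $4$-cliques in $Y$ lie in no other bag, and every other $4$-clique lies in as many bags as before.
\end{proof}

\subsection*{Layouts and niches}
A \emph{facet} of a box is obtained by replacing one of its intervals with an endpoint of that interval.
A \emph{layout} of a graph is a representation in $\RR^4$ in which some facets are \emph{marked}, as follows.
For each edge we name its ends $v$ and $w$, and we mark a facet of $B(v)$ such that $w$ is the only neighbor of $v$ for which $B(v)\cap B(w)$ is contained in that facet.

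\begin{lemma}
\label{lem:delete}
If a graph has a layout, then each of its subgraphs has boxicity at most $4$.
\end{lemma}

\begin{proof}
Deleting vertices presents no difficulty.
To delete a set of edges, move the facets marked for these edges inward by a small amount $\varepsilon>0$.
This separates the boxes of each deleted edge and creates no new intersections.
Let $vw$ be an edge that should remain.
If $I_i(v)\cap I_i(w)$ has positive length, it stays nonempty for small $\varepsilon$.
If it is a single point, then $B(v)\cap B(w)$ lies in the corresponding facets of both $B(v)$ and $B(w)$.
Neither of these facets can be marked for an edge other than $vw$, so neither has moved.
\end{proof}

Let $K$ be a clique of size $3$ or $4$ in a graph with a layout.
A box $R\subseteq\RR^4$ is a \emph{niche} for $K$ if
\begin{enumerate}
\item $R$ is disjoint from $B(w)$ for every $w\notin K$;
\item for every $v\in K$, the set $B(v)\cap R$ is a facet of $R$, and the facet of $B(v)$ containing it is unmarked;
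\item these facets of $R$ are perpendicular to different axes.
\end{enumerate}
Permuting, reflecting and rescaling the axes preserves layouts and niches.
So when working with a niche $R$ for $K=\{q_1,\ldots,q_k\}$, we may assume that it is in \emph{standard position}: $R=[0,1]^4$, and for each $i\leq k$ we have $I_i(q_i)\cap[0,1]=\{1\}$ and $I_j(q_i)\supseteq[0,1]$ for $j\neq i$.

We will always add new vertices by placing their boxes inside a niche $R$ for a clique $K$.
Such boxes meet no old box outside $K$.
If one of them meets $B(v)$ with $v\in K$, then the intersection has positive length along three axes, and the only facet of $B(v)$ containing it is unmarked.
Consequently, the old marks remain valid, and every niche disjoint from $R$ remains a niche.
The next three lemmas describe the operations we need.

\begin{lemma}
\label{lem:split}
A niche for a $4$-clique $Q$ contains five pairwise disjoint niches, one for $Q$ and one for each triangle in $Q$.
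\end{lemma}

\begin{proof}
In standard position, use $[\frac34,1]^4$ for $Q$.
For $Q\setminus\{q_i\}$, use the same box with its $i$th factor replaced by $[\frac14,\frac12]$.
\end{proof}

\begin{lemma}
\label{lem:slab}
Let $R$ be a niche for a triangle $K$.
The layout can be extended, by a box inside $R$, to a new vertex $x$ adjacent exactly to the vertices of $K$.
This can be done so that $R$ contains three pairwise disjoint niches, one for $K$ and two for $K\cup\{x\}$.
\end{lemma}

\begin{proof}
In standard position, set $B(x)=[0,1]^3\times[\frac15,\frac25]$.
For $i=1,2,3$, mark the upper facet of $B(x)$ along axis $i$ for the edge $xq_i$.
The products of $[0,1]^3$ with $[0,\frac15]$ and with $[\frac25,\frac35]$ are niches for $K\cup\{x\}$.
Its product with $[\frac45,1]$ is a niche for $K$.
\end{proof}

\begin{lemma}
\label{lem:fill}
Let $R$ be a niche for a $4$-clique $Q$, and let $H$ be a cone that shares exactly the clique $Q$ with the graph laid out so far.
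The layout can be extended to the union of the two graphs by boxes inside $R$.
This can be done so that $R$ contains pairwise disjoint niches for all $4$-cliques of $H$ other than $Q$.
\end{lemma}

\begin{proof}
Write $Q=\{q_1,q_2,q_3,q_4\}$, where $q_4$ is the tip of $H$, and put $R$ in standard position.
Draw the triangulation $P=H-q_4$ with outer vertices $q_1,q_2,q_3$, and apply Theorem~\ref{thm:schnyder} with $a_i=q_i$.
For $i=1,2,3$, give the inner vertices positions $\pi_i(v)\in(0,1)$ that increase with $<_i$, and put $\pi_i(q_i)=1$.
For an inner vertex $v$, the vertex $p_i(v)$ is inner or equal to $q_i$, so we can define
\[
B(v)=\prod_{i=1}^{3}\bigl[\pi_i(v),\pi_i(p_i(v))\bigr]\times\bigl[\tfrac12,1\bigr].
\]

Each of these boxes meets $B(q_4)$, and the fourth axis separates no pair of vertices involving an inner vertex.
Let $i\leq 3$.
By Proposition~\ref{pro:parents}(1), the interval $I_i(v)$ of an inner vertex $v$ contains the position of every neighbor that is larger than $v$ in $<_i$.
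Also, $I_i(q_j)\supseteq[0,1]$ for $j\neq i$.
Thus adjacent vertices have intersecting boxes.
If two vertices of $P$ are nonadjacent, name them $v$ and $w$ so that $v$ is inner and $w\in W_i(v)$.
Then $\pi_i(w)>\pi_i(p_i(v))$ by Proposition~\ref{pro:parents}(2), so $I_i(v)\cap I_i(w)=\emptyset$.
We therefore have a representation.

By parts (2) and (3) of the same proposition, every new edge has the form $vp_i(v)$ or $vq_4$ with $v$ inner.
Mark the upper facet of $B(v)$ along axis $i$ for $vp_i(v)$, and along axis $4$ for $vq_4$.
Since positions are distinct, these marks satisfy the definition of a layout.

Now let $F$ be a bounded face of $P$, and let $f_i$ be its largest vertex in $<_i$.
Theorem~\ref{thm:schnyder}(2), applied to the vertices of $F$ itself, shows that $f_1,f_2,f_3$ are the three vertices of $F$.
Since $F$ has an inner vertex, each $f_i$ is inner or equal to $q_i$.
For small $\varepsilon>0$, set
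\[
R_F=\prod_{i=1}^{3}\bigl[\pi_i(f_i)-\varepsilon,\pi_i(f_i)\bigr]\times[1-\varepsilon,1].
\]
The box $B(q_4)$ meets $R_F$ in its upper facet along axis $4$.
For $i\leq 3$, the interval $I_i(f_i)$ starts at $\pi_i(f_i)$.
For $j\leq3$ with $j\neq i$, the interval $I_i(f_j)$ starts before $\pi_i(f_i)$ and reaches that point, because $f_i$ is a neighbor of $f_j$.
So $B(f_i)$ meets $R_F$ in its upper facet along axis $i$, and the facet of $B(f_i)$ involved is unmarked.
An inner vertex $w$ not on $F$ satisfies $\pi_i(w)>\pi_i(f_i)$ for some $i$, by Theorem~\ref{thm:schnyder}(2).
If $q_i$ is not on $F$, where $i\leq3$, then $\pi_i(f_i)<1$.
Hence no other box meets $R_F$, and $R_F$ is a niche for $\{f_1,f_2,f_3,q_4\}$.
Different faces give different upper corners, so these niches are pairwise disjoint when $\varepsilon$ is small.

This covers all $4$-cliques of $H$ other than $Q$, unless $H=K_5$.
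In that case there is a single inner vertex $v$, and one more clique $\{q_1,q_2,q_3,v\}$.
The box $[1-\varepsilon,1]^3\times[\frac12-\varepsilon,\frac12]$ is a niche for it, disjoint from the others.
\end{proof}

\subsection*{Assembling the cones}
Together with Lemmas~\ref{lem:embed} and~\ref{lem:delete}, the following lemma completes the proof of Theorem~\ref{thm:apex}.

\begin{lemma}
Every graph $C$ with a cone decomposition has a layout.
\end{lemma}

\begin{proof}
List the bags as $X_1,\ldots,X_m$ so that each bag after the first is adjacent to exactly one earlier bag.
Let $X_0$ be a triangle in $X_1$, and let $C_s$ be the subgraph induced by $X_0\cup\cdots\cup X_s$.
For $s\geq 1$, the graph $C_s$ is obtained by gluing $C_{s-1}$ and the cone $C[X_s]$ along a clique $K$ of size $3$ or $4$.
We show by induction that $C_s$ has a layout with pairwise disjoint niches for
\begin{enumerate}
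\item all triangles of $C_s$;
\item all $4$-cliques that lie in exactly one of $X_1,\ldots,X_s$.
\end{enumerate}

For $s=0$, write $X_0=\{q_1,q_2,q_3\}$.
Let $I_i(q_i)=[1,2]$, and let all other intervals be $[0,1]$.
For $i<j$, mark the upper facet of $B(q_j)$ along axis $i$ for the edge $q_iq_j$.
Then $[0,1]^4$ is a niche for $X_0$.

Let $s\geq 1$, and suppose that $|K|=4$.
The clique $K$ lies in $X_s$ and in at most two bags altogether, so it lies in exactly one earlier bag and has a niche.
We apply Lemma~\ref{lem:fill} to this niche.
No further niche for $K$ is required, and every other $4$-clique in $X_s$ receives one.

Suppose instead that $|K|=3$.
Choose $x\in X_s$ so that $Q=K\cup\{x\}$ is a clique, and add $x$ by Lemma~\ref{lem:slab}.
This supplies a replacement niche for $K$ and two niches for $Q$.
We keep one of the two, and we apply Lemma~\ref{lem:fill} to the other to add the rest of $X_s$.

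In both cases, every new $4$-clique now has a niche.
Every new triangle lies in a new $4$-clique, so Lemma~\ref{lem:split} provides niches for the new triangles while retaining those for the $4$-cliques.
All of this takes place inside the old niche for $K$, and the other old niches are untouched.
\end{proof}

\section{Proof that four dimensions are needed}
\label{sec:lower}

Let $N=2\cdot 64^{11}+1$, and let $T$ be the rooted tree with levels $0,1,\ldots,11$ in which every vertex at a level less than $11$ has $N$ children.
We construct a graph $G$ from $T$ as follows.
\begin{enumerate}
\item Add two adjacent vertices $u_1,u_2$, and join both to all vertices of $T$.
\item For each vertex $p$ of $T$, add two adjacent vertices $\alpha_1(p),\alpha_2(p)$. Join $\alpha_1(p)$ to $p$ and $u_2$, and join $\alpha_2(p)$ to $p$ and $u_1$.
\item For each edge $pq$ of $T$, add a vertex $\beta_1(pq)$ joined to $p,q,u_2$, and a vertex $\beta_2(pq)$ joined to $p,q,u_1$.
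\end{enumerate}
Adding $u_1$ and $u_2$ to every bag of a tree-decomposition of $T$ of width $1$ gives one of width $3$.
We can then attach the bags $\{u_1,u_2,p,\alpha_1(p)\}$ and $\{u_1,p,\alpha_1(p),\alpha_2(p)\}$ for each vertex $p$, and the bags $\{u_2,p,q,\beta_1(pq)\}$ and $\{u_1,p,q,\beta_2(pq)\}$ for each edge $pq$.
So $G$ has tree-width at most $3$, and in particular it has no $K_5$ minor.

Assume, for a contradiction, that $G$ has a representation in $\RR^3$.
After enlarging all boxes slightly, we may assume that any two intersecting boxes have a common interior point.
Let $B=B(u_1)\cap B(u_2)$.
For a vertex $p$ of $T$, let $S(p)$ be the set of facets of $B$ that $B(p)$ meets.

\begin{claim}
\label{cla:facets}
For every vertex $p$ of $T$, the set $S(p)$ contains two facets perpendicular to different axes.
For every edge $pq$ of $T$, we have $|S(p)\cap S(q)|\geq 2$.
\end{claim}

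\begin{proof}
Let $z$ be adjacent to $u_2$ but not to $u_1$.
Along some axis $i$, the interval $I_i(z)$ lies strictly to one side of $I_i(u_1)$.
On that side, $I_i(u_2)$ extends beyond $I_i(u_1)$, so the endpoint of $I_i(u_1)$ there defines a facet of $B$.
Every vertex of $T$ adjacent to $z$ has an interval containing this endpoint, and its box therefore meets the facet.
The same holds with $u_1$ and $u_2$ interchanged.

The vertices $\beta_1(pq)$ and $\beta_2(pq)$ thus give two facets in $S(p)\cap S(q)$.
They are distinct, because only $B(u_2)$ extends beyond the first and only $B(u_1)$ extends beyond the second.
The vertices $\alpha_1(p)$ and $\alpha_2(p)$ give two facets in $S(p)$.
If these were perpendicular to the same axis, then the intervals of $u_1,u_2,\alpha_1(p),\alpha_2(p)$ on that axis would represent an induced $4$-cycle, which is impossible.
\end{proof}

From now on we consider only the vertices of $T$, and we replace each $B(p)$ by $B(p)\cap B$.
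Pairwise intersecting intervals have a common point, so the new boxes still represent $T$.

There are at most $64$ possible sets $S(p)$, and we use them as colors.
Working upward from the leaves, we choose below every vertex a complete ternary subtree, reaching level $11$, in which each level is monochromatic.
This is possible because the subtrees chosen for the $N$ children of a vertex show at most $64^{11}$ sequences of colors, so three of them show the same sequence.
We keep only the ternary tree chosen for the root, and write $S_i$ for the color of its level $i$.

Let $i\geq 1$.
Two vertices at level $i$ are nonadjacent, but their intervals intersect on every axis that is perpendicular to a facet in $S_i$.
By Claim~\ref{cla:facets}, there is therefore exactly one axis $\sigma_i$ perpendicular to no facet in $S_i$.
On this axis, the vertices at level $i$ have pairwise disjoint intervals.

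Let $p_0$ be the root.
For $i\geq 1$, let $p_i$ be the child of $p_{i-1}$ whose interval on $\sigma_i$ lies between those of the other two children.
Since $p_{i-1}$ is adjacent to both of these other children,
\begin{equation}
\label{eq:nested}
I_{\sigma_i}(p_i)\subseteq I_{\sigma_i}(p_{i-1}).
\end{equation}
If $\sigma_i\neq\sigma_{i+1}$, then the two facets in $S_i\cap S_{i+1}$ given by Claim~\ref{cla:facets} must both be perpendicular to the remaining axis.
In that case, all boxes at levels $i$ and $i+1$ span the whole of $B$ along the remaining axis.

\begin{claim}
\label{cla:axis}
We have $\sigma_i=\sigma_{i+1}$ for $i=1,\ldots,8$.
\end{claim}

\begin{proof}
Suppose that $\sigma_i\neq\sigma_{i+1}$.
Call $\sigma_i$ \emph{horizontal}, $\sigma_{i+1}$ \emph{vertical}, and the remaining axis \emph{depth}.
Write $X(p)$ and $Y(p)$ for the horizontal and vertical intervals of $p$.
The boxes at levels $i$ and $i+1$ have full depth, so any intersection involving one of them is decided by these two intervals alone.
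After reflecting axes, we may assume that the boxes at level $i$ meet the bottom facet of $B$, and that those at level $i+1$ meet the left facet.

Put $a=p_i$, $b=p_{i+1}$ and $c=p_{i+2}$.
Let $a^-$ and $a^+$ be the siblings of $a$ on its left and right, let $b^-$ be the sibling of $b$ that lies below it, and let $e$ be a child of $a^+$.

The interval $X(b)$ runs from the left end to $X(a)$, so it contains $X(a^-)$.
Since $b$ and $a^-$ are nonadjacent, $Y(b)$ lies above $Y(a^-)$.
In the same way, $Y(e)$ lies above $Y(a)$.
As $Y(a^+)$ runs from the bottom to $Y(e)$, it contains $Y(a)$.
Together with \eqref{eq:nested}, this gives
\[
Y(b)\subseteq Y(a)\subseteq Y(a^+).
\]
Since $b$ and $a^+$ are nonadjacent, $X(b)$ lies to the left of $X(a^+)$.
We now rule out each of the three possibilities for $\sigma_{i+2}$.

Suppose that $\sigma_{i+2}$ is the depth axis.
Then the boxes at levels $i+1$ and $i+2$ span $B$ horizontally, whereas $X(b)$ stops before $X(a^+)$.

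Suppose that $\sigma_{i+2}$ is vertical.
Then $Y(c)\subseteq Y(b)$ by \eqref{eq:nested}, so $X(c)$ is disjoint from both $X(a)$ and $X(a^+)$.
It meets $X(b)$, and so it lies to the left of $X(a^+)$.
The box of $c$ meets the left or the right facet, and it can only be the left one.
Hence $X(c)$ runs from the left end and stops before $X(a)$, which gives $X(c)\subseteq X(b)$.
It follows that $B(c)\subseteq B(b)$.
But then the box of a child of $c$ meets $B(b)$, although the two vertices are nonadjacent.

Finally, suppose that $\sigma_{i+2}$ is horizontal.
Then $c$ has full depth, and $X(c)\subseteq X(b)$ by \eqref{eq:nested}.
In particular, $X(c)$ lies to the left of $X(a^+)$, and so $X(c)\subseteq X(e)$.
The box of $c$ meets the top or the bottom facet.
If it meets the top facet, then $Y(c)$ runs from a point of $Y(b)\subseteq Y(a)$ to the top, so it contains $Y(e)$.
This makes $c$ adjacent to $e$, which is false.
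So $Y(c)$ runs from the bottom to a point of $Y(b)$, and it contains both $Y(b^-)$ and $Y(a^-)$.
Since $c$ is not adjacent to $b^-$, the interval $X(c)$ lies to the right of $X(b^-)$, which runs from the left end to $X(a)$.
Thus $X(c)$ lies between $X(a^-)$ and $X(a^+)$.
The vertex $p_{i-1}$ is adjacent to both $a^-$ and $a^+$, so $X(p_{i-1})$ contains $X(c)$, and $Y(p_{i-1})$ meets $Y(a^-)\subseteq Y(c)$.
This makes $c$ adjacent to $p_{i-1}$, which is again false.
\end{proof}

By Claim~\ref{cla:axis}, the axes $\sigma_1,\ldots,\sigma_9$ are all equal to one axis $\sigma$.
By \eqref{eq:nested}, the intervals of $p_1,\ldots,p_9$ on $\sigma$ are nested.
For each of these vertices and each of the other two axes, choose a facet of $B$ that is perpendicular to the axis and meets the box of the vertex.
There are only four possible pairs of facets, so two of $p_1,p_3,p_5,p_7,p_9$ receive the same pair.
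Their intervals then intersect on all three axes, although the two vertices are nonadjacent.
This contradiction shows that $\bx(G)\geq 4$, and the proof of Theorem~\ref{thm:main} is finished.

\section{Closing remarks}
\label{sec:closing}

We have not decided whether every linklessly embeddable graph has boxicity at most $4$.
The only part of Section~\ref{sec:upper} that uses planarity to construct boxes is Lemma~\ref{lem:fill}.
Going further along these lines would require a substitute for that lemma for linklessly embeddable graphs that are not apex and have no clique cutset.
We know of no counterpart of Schnyder's orders for such graphs.

The value of $b(6)$ is also open, and no analogue of Wagner's theorem is available in that case.
Finally, we have made no attempt to keep the graph in Section~\ref{sec:lower} small.
It would be interesting to find the smallest graph of boxicity $4$ with no $K_5$ minor.

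\end{document}
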